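\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\lam}{\lambda}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Independent sets in cubic graphs]{Short proofs of the Petersen and Heawood bounds for independent sets in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perarnau and Perkins proved that the Heawood graph has the largest hard-core occupancy fraction among cubic graphs of girth at least $5$, at every fugacity, and that the Petersen graph has the smallest among triangle-free cubic graphs, at every fugacity up to $1$. Their proofs use a computer to check linear programming certificates on $46$ and $207$ local configurations.

We give short proofs by hand of both theorems, including the cases of equality. Both rest on one formula, which expresses the occupancy fraction of a triangle-free cubic graph through a ratio of two linear forms in four probabilities.
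\end{abstract}

\maketitle

\section{Independent sets and girth}

Among $d$-regular graphs, the complete bipartite graph $K_{d,d}$ has the most independent sets, once the count is normalized by the number of vertices. This was proved by Kahn~\cite{Kahn} for bipartite graphs and by Zhao~\cite{Zhao} in general. By the work of Galvin and Tetali~\cite{GT} and Zhao, the same is true of the \emph{independence polynomial}
\[ P_G(\lam)=\sum_{I\in\mathcal I(G)}\lam^{|I|} \]
at every $\lam>0$, where $\mathcal I(G)$ denotes the family of independent sets of $G$.

The \emph{hard-core model} at \emph{fugacity} $\lam$ picks $I\in\mathcal I(G)$ with probability $\lam^{|I|}/P_G(\lam)$. Its \emph{occupancy fraction} is $\alpha_G(\lam)=\mathbb E|I|/|V(G)|$. Since
\begin{equation}\label{eq:int}
\frac{1}{|V(G)|}\log P_G(\lam)=\int_0^\lam\frac{\alpha_G(s)}{s}\,ds,
\end{equation}
bounds on the occupancy fraction give bounds on the polynomial. Davies, Jenssen, Perkins and Roberts~\cite{DJPR} showed that $K_{d,d}$ maximizes $\alpha_G(\lam)$ over $d$-regular graphs, and Cutler and Radcliffe~\cite{CR} showed that $K_{d+1}$ minimizes it.

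Both of these graphs have many short cycles. Perarnau and Perkins~\cite{PP} found the cubic graphs that take their places when such cycles are forbidden. We give new proofs of their two theorems.

\subsection{The Petersen graph}
The Petersen graph $P_{5,2}$ is the cubic graph of girth $5$ on $10$ vertices. It has $76$ independent sets.

\begin{theorem}[{\cite[Theorem 3]{PP}}]\label{thm:P}
Let $G$ be a triangle-free cubic graph and let $0<\lam\le1$. Then
\[ \alpha_G(\lam)\ge\alpha_{P_{5,2}}(\lam), \]
and equality holds exactly when every component of $G$ is a copy of $P_{5,2}$.
\end{theorem}

The counting version follows from~\eqref{eq:int}.

\begin{cor}
Under the same hypotheses, $P_G(\lam)^{1/|V(G)|}\ge P_{P_{5,2}}(\lam)^{1/10}$, with the same cases of equality. In particular $|\mathcal I(G)|\ge 76^{|V(G)|/10}$.
\end{cor}

\subsection{The Heawood graph}
The Heawood graph $H_{3,6}$ joins each of the seven points of the Fano plane to the three lines through it. It has girth $6$ and $458$ independent sets.

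\begin{theorem}[{\cite[Theorem 5]{PP}}]\label{thm:H}
Let $G$ be a cubic graph of girth at least $5$ and let $\lam>0$. Then
\[ \alpha_G(\lam)\le\alpha_{H_{3,6}}(\lam), \]
and equality holds exactly when every component of $G$ is a copy of $H_{3,6}$.
\end{theorem}

\begin{cor}
Under the same hypotheses, $P_G(\lam)^{1/|V(G)|}\le P_{H_{3,6}}(\lam)^{1/14}$, with the same cases of equality. In particular $|\mathcal I(G)|\le 458^{|V(G)|/14}$.
\end{cor}

Section~\ref{sec:method} compares our argument with the original one. Section~\ref{sec:local} derives the formula used in both proofs. We prove Theorem~\ref{thm:H} in Section~\ref{sec:H} and Theorem~\ref{thm:P} in Section~\ref{sec:P}, and comment on larger fugacities in Section~\ref{sec:ext}.

\section{On the method and earlier work}\label{sec:method}

The occupancy method of~\cite{DJPR} examines a hard-core independent set near a random vertex. Regularity makes a random neighbor of this vertex uniform too, and that imposes linear constraints on what can be seen. Cutler and Radcliffe~\cite{CR} used the method to get a nearly sharp lower bound for triangle-free cubic graphs, and conjectured that the Petersen graph minimizes the normalized count.

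Perarnau and Perkins~\cite{PP} look as far as the second neighborhood, and use the fact that a vertex and its neighbor have equally distributed numbers of occupied neighbors. They then form a linear program with one variable for each possible local configuration. For Theorem~\ref{thm:H} they verify a dual solution on $46$ configurations. For Theorem~\ref{thm:P} they verify four dual solutions, one for each of four ranges of $\lam$, on $207$ configurations. Both verifications are done by computer, and they ask in~\cite[Section 2]{PP} for a less computational analysis. We know of no other proof of either theorem.

We keep their experiment, and Lemma~\ref{lem:rev} below is a rewriting of their constraints. The change is that we do not list configurations. We solve the constraints first, which leaves four unknowns $x_0,x_1,x_2,y$, and the occupancy fraction turns out to increase with $y$. For Theorem~\ref{thm:H} we bound $y$ from above, and compare the $x_j$ with each other, by resampling two vertices. For Theorem~\ref{thm:P} we bound $y$ from below by counting independent triples in a graph on at most six vertices. The main case of that count adapts Goodman's argument~\cite{Goodman} that a two-colored $K_6$ has two monochromatic triangles.

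\section{The local view}\label{sec:local}

Fix $\lam>0$ and a triangle-free cubic graph $G$. Draw $I$ from the hard-core model. Independently, choose a uniform vertex $v$ and a uniform ordering $u_1,u_2,u_3$ of its neighbors. Put $N[v]=\{v,u_1,u_2,u_3\}$, $W_i=N(u_i)\setminus\{v\}$ and $W=W_1\cup W_2\cup W_3$. Each $W_i$ is an independent pair disjoint from $N[v]$. The three pairs may overlap if $G$ has $4$-cycles.

The \emph{type} of a set $S$ is $(|S\cap W_1|,|S\cap W_2|,|S\cap W_3|)$. Let
\[ p_{ijk}=\Pr\big[I\cap N[v]=\emptyset\text{ and $I$ has type }(i,j,k)\big], \]
which is symmetric in $i,j,k$, and let
\[ \delta_{jk}=\lam^2p_{0jk}-\lam p_{1jk}+p_{2jk}. \]
A subscript $*$ stands for a sum over $\{0,1,2\}$ and a subscript $+$ for a sum over $\{1,2\}$. Our four unknowns are
\[ x_0=p_{200},\qquad x_1=p_{2+0},\qquad x_2=p_{2++},\qquad y=p_{1++}. \]

Every independent set arises in exactly one way from an independent set that avoids $N[v]$, by adding either $v$ or a (possibly empty) set of vertices $u_i$ whose pairs $W_i$ are unoccupied. Each added vertex multiplies the probability by $\lam$ and leaves the type unchanged. Hence
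\begin{equation}\label{eq:total}
\begin{aligned}
\alpha_G(\lam)&=\lam p_{***},\\
1&=(1+\lam)p_{***}+3\lam p_{0**}+3\lam^2p_{00*}+\lam^3p_{000}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rev}
We have $p_{2**}=\lam^2p_{000}$, $\ p_{1**}=2\lam p_{00*}$ and $2p_{20*}=\lam p_{100}$.
\end{lemma}

\begin{proof}
Let $M(i,j)$ be the probability that $u_1,v\notin I$, that $u_1$ has $i$ neighbors in $I$, and that $v$ has $j$ neighbors in $I$. The description above gives
\[ M(i,0)=p_{i**},\qquad M(i,1)=2\lam p_{i0*},\qquad M(i,2)=\lam^2p_{i00}. \]
As $(v,u_1)$ is a uniform directed edge, $M(i,j)=M(j,i)$. Take $(i,j)=(2,0)$, $(1,0)$ and $(2,1)$.
\end{proof}

The first and third identities, together with $p_{00*}=p_{000}+p_{100}+x_0$, give
\begin{equation}\label{eq:solve}
\begin{aligned}
\lam^2p_{000}&=x_0+2x_1+x_2,\\
\lam p_{100}&=2(x_0+x_1),\\
\lam^2p_{00*}&=(1+\lam)^2x_0+2(1+\lam)x_1+x_2.
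\end{aligned}
\end{equation}
By inclusion--exclusion $y=p_{1**}-2p_{10*}+p_{100}$, so the second identity gives
\begin{equation}\label{eq:p10}
p_{10*}=\lam p_{00*}+\tfrac12p_{100}-\tfrac12y.
\end{equation}
Therefore $p_{0**}=p_{00*}+p_{10*}+p_{20*}=(1+\lam)(p_{00*}+\frac12p_{100})-\frac12y$, that is,
\begin{equation}\label{eq:p0}
\lam^2p_{0**}=(1+\lam)\big[(1+3\lam+\lam^2)x_0+(2+3\lam)x_1+x_2\big]-\tfrac12\lam^2y.
\end{equation}

Now put $b_0=3+8\lam+3\lam^2$, $b_1=6+10\lam$ and $b_2=3+2\lam$, and define
\begin{align*}
D&=b_0x_0+b_1x_1+b_2x_2,\\
E&=3\lam y-2x_0+(2+6\lam)x_1+(4+6\lam)x_2.
\end{align*}
Since $x_0+2x_1+x_2=\lam^2p_{000}>0$, we have $D>0$. Let $\rho(G)=E/D$.

\begin{lemma}\label{lem:rho}
We have $2+6\lam-\lam\rho(G)>0$ and
\[ \frac{\lam}{\alpha_G(\lam)}=1+4\lam-\frac{6\lam^2}{2+6\lam-\lam\rho(G)}. \]
In particular, for fixed $\lam$, the occupancy fraction is a strictly increasing function of $\rho(G)$.
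\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rev}, $p_{***}=p_{0**}+2\lam p_{00*}+\lam^2p_{000}$. Using this to eliminate $p_{0**}$ from~\eqref{eq:total}, and then applying~\eqref{eq:solve}, we get
\[ 1=(1+4\lam)p_{***}-3\lam^2p_{00*}-2\lam^3p_{000}=(1+4\lam)p_{***}-D. \]
So $\lam/\alpha_G(\lam)=1+4\lam-D/p_{***}$. The same expression for $p_{***}$, with~\eqref{eq:solve} and~\eqref{eq:p0}, gives
\begin{align*}
\lam^2p_{***}={}&(1+6\lam+9\lam^2+3\lam^3)x_0+(2+9\lam+9\lam^2)x_1\\
&+(1+3\lam+\lam^2)x_2-\tfrac12\lam^2y.
\end{align*}
Comparing coefficients, $6\lam^2p_{***}=(2+6\lam)D-\lam E$. The lemma follows.
\end{proof}

It remains to maximize and minimize $\rho$. In both cases we will evaluate $\delta_{jk}$ using the identity
\begin{equation}\label{eq:f}
1-f+\tbinom f2=\one_{f=0}\qquad\text{for }f\in\{0,1,2\}.
\end{equation}

\section{Proof of Theorem~\ref{thm:H}}\label{sec:H}

Let $G$ have girth at least $5$, so that $W_1,W_2,W_3$ are disjoint. Write $\mu=(1+\lam)^2-1$.

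\begin{lemma}\label{lem:resample}
We have $\delta_{++}\ge0$, $\ x_1\le\mu x_0$ and $x_2\le\mu x_1$.
\end{lemma}

\begin{proof}
Condition on $v$, the ordering and $J=I\setminus W_1$, where $J$ avoids $N[v]$. Let $j=|J\cap W_2|$ and $k=|J\cap W_3|$, and let $f$ be the number of vertices of $W_1$ with no neighbor in $J$. Then $I$ has type $(0,j,k)$, $(1,j,k)$ or $(2,j,k)$, with probabilities proportional to $1$, $f\lam$ and $\binom f2\lam^2$.

By~\eqref{eq:f}, the contribution of $J$ to $\delta_{jk}$ is a positive multiple of $\one_{f=0}$. Its contribution to $\mu p_{0jk}-p_{+jk}$ is a positive multiple of $(1+\lam)^2-(1+\lam)^f$. Both are nonnegative. Hence $\delta_{++}\ge0$, $x_1=p_{+20}\le\mu p_{020}=\mu x_0$ and $x_2=p_{+2+}\le\mu p_{02+}=\mu x_1$.
\end{proof}

Substituting~\eqref{eq:solve} and~\eqref{eq:p0} into $p_{0++}=p_{0**}-2p_{00*}+p_{000}$, we find
\begin{align*}
\delta_{++}&=\lam^2p_{0++}-\lam y+x_2\\
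&=\lam^2(2+\lam)x_0+\lam(1+3\lam)x_1+(1+\lam)x_2-\tfrac12\lam(2+\lam)y.
\end{align*}
So $\delta_{++}\ge0$ is an upper bound on $y$. Inserting it in $E$ gives
\begin{equation}\label{eq:upper}
E\le r_0b_0x_0+r_1b_1x_1+r_2b_2x_2,
\end{equation}
where
\[ r_0=\frac{6\lam^2-2}{3+8\lam+3\lam^2},\quad
r_1=\frac{2+10\lam+12\lam^2}{(2+\lam)(3+5\lam)},\quad
r_2=\frac{14+22\lam+6\lam^2}{(2+\lam)(3+2\lam)}. \]
These numbers increase, because
\[ r_0<\frac{2\lam}{2+\lam}<r_1<\frac{2+3\lam}{2+\lam}<r_2; \]
each of the four inequalities holds coefficient by coefficient once denominators are cleared. Thus $\rho(G)$ is at most a weighted average of $r_0<r_1<r_2$, and Lemma~\ref{lem:resample} limits the weight on the larger values. Precisely,
\begin{equation}\label{eq:rhostar}
\rho(G)\le\frac{\sum_jr_jb_jx_j}{\sum_jb_jx_j}\le\frac{\sum_jr_jb_j\mu^j}{\sum_jb_j\mu^j}=:\rho^*,
\end{equation}
since after cross-multiplying, the difference between the two sides of the second inequality is
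\[ \sum_{i<j}(r_j-r_i)\,b_ib_j\,(\mu^jx_i-\mu^ix_j)\ge0. \]
Moreover, $\rho(G)=\rho^*$ exactly when all three inequalities of Lemma~\ref{lem:resample} are tight.

They are tight for $H_{3,6}$. There $W$ is independent, four vertices lie outside $N[v]\cup W$, and each of the four has one neighbor in each $W_i$. Take $J$ and $f$ as in the proof of Lemma~\ref{lem:resample}. If $W_2\subseteq J$, then $J$ contains none of the four vertices, so $f=2$. This gives $x_1=\mu x_0$ and $x_2=\mu x_1$. If $J$ contains $w\in W_2$ and $w'\in W_3$, then $w$ and $w'$ have only one common neighbor, so together they exclude three of the four vertices from $J$. The fourth has only one neighbor in $W_1$, so $f\ge1$. This gives $\delta_{++}=0$. Hence $\rho(H_{3,6})=\rho^*$, and Lemma~\ref{lem:rho} yields $\alpha_G(\lam)\le\alpha_{H_{3,6}}(\lam)$.

A disjoint union of copies of a graph has the same occupancy fraction as that graph, so unions of copies of $H_{3,6}$ attain the bound. Conversely, suppose that $G$ attains it. Then $x_1=\mu x_0$. So for every $v$ and every ordering, $f=2$ for each independent set $J$ that contains $W_2$ and avoids $N[v]\cup W_1\cup W_3$.

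Taking $J=W_2$ shows that no edge joins $W_1$ to $W_2$, so by symmetry $W$ is independent. If $z\notin N[v]\cup W$ has a neighbor in $W_1$, then $W_2\cup\{z\}$ cannot be independent, so $z$ has a neighbor in $W_2$. By symmetry, each vertex at distance $3$ from $v$ has all three of its neighbors in $W$. There are therefore $12/3=4$ such vertices, and the component of $v$ is bipartite with seven vertices on each side. As it is cubic and has no $4$-cycle, any two vertices on the same side have exactly one common neighbor. It is thus the incidence graph of the Fano plane. \qed

\section{Proof of Theorem~\ref{thm:P}}\label{sec:P}

We now need a lower bound on $y$. It comes from the following count.

\begin{lemma}\label{lem:count}
Suppose that the vertex set of a triangle-free graph is partitioned into independent sets $A_1,A_2,A_3$, each of size at most $2$. Let $t$ be the number of independent sets consisting of one vertex from each part. Let $g$ be the number of pairs $(w,i)$ such that the vertex $w$ lies outside $A_i$ and is adjacent to every vertex of $A_i$. Then $t+g\ge\max_i|A_i|$.
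\end{lemma}

\begin{proof}
If some $A_i$ is empty, then $g$ counts $(w,i)$ for every vertex $w$, and we are done.

Suppose that all parts have size $2$, and let $m$ be the number of edges. Each edge lies in two of the eight triples that meet all three parts, and no triple spans three edges. So $t=8-2m+q$, where $q$ counts the two-edge paths that meet all three parts. The remaining two-edge paths are counted by $g$. Hence
\[ t+g=8+\sum_w\left[\binom{\deg w}{2}-\deg w\right]\ge8-6=2. \]

Finally, suppose that no part is empty and, say, $A_1=\{a\}$. If $a$ has two neighbors, or a neighbor that is alone in its part, then $g\ge2$. Otherwise we can number the other parts so that $|A_2|\ge|A_3|$ and $a$ has no neighbor in $A_3$. Then each $w\in A_2$ is adjacent to $a$, or is adjacent to all of $A_3$, or forms an independent triple with $a$ and a vertex of $A_3$. So $t+g\ge|A_2|$.
\end{proof}

Let $G$ be any triangle-free cubic graph.

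\begin{lemma}\label{lem:lower}
We have $p_{111}+6(\delta_{00}+\delta_{10})\ge\lam^2p_{100}$.
\end{lemma}

\begin{proof}
Condition on $v$ and on $J=I\setminus W$, where $J$ avoids $N[v]$. Let $F$ be the set of vertices of $W$ with no neighbor in $J$. Then $I\cap W$ is an independent set $S\subseteq F$, chosen with probability proportional to $\lam^{|S|}$. The inequality is linear and homogeneous. So it suffices to prove it with $p_{ijk}$ replaced by the total weight $\sum\lam^{|S|}$ of the independent sets $S\subseteq F$ of type $(i,j,k)$, averaged over the six orderings.

Let $A_i$ consist of the vertices of $F$ that lie in $W_i$ and in neither of the other two pairs. Define $t$ and $g$ as in Lemma~\ref{lem:count} for the graph induced on $A_1\cup A_2\cup A_3$. Then
\[ p_{111}\ge\lam^3t\qquad\text{and}\qquad p_{100}=\tfrac{\lam}{3}\big(|A_1|+|A_2|+|A_3|\big)\le\lam(t+g). \]
It is therefore enough to show that $6(\delta_{00}+\delta_{10})\ge\lam^3g$.

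Fix an ordering. The sets $S$ that contribute to $\delta_{00}+\delta_{10}$ avoid $W_3$ and have at most one vertex in $W_2$. Each contributes $\lam^{|S|}$ times $\lam^2$, $-\lam$ or $1$, according as $|S\cap W_1|$ is $0$, $1$ or $2$. Note that $S\setminus W_2\subseteq A_1$. We group these sets by $S\cap W_2$.
\begin{enumerate}
\item The sets with $S\cap W_2=\emptyset$ contribute $\lam^2\one_{A_1=\emptyset}$, by~\eqref{eq:f}.
\item For $w\in A_2$, the sets with $S\cap W_2=\{w\}$ contribute $\lam^3$ if $w$ is adjacent to all of $A_1$, and $0$ otherwise. This is~\eqref{eq:f} applied to the number of non-neighbors of $w$ in $A_1$.
\item For $w\in(F\cap W_1\cap W_2)\setminus W_3$, we have $|A_1|\le1$, and $w$ has no neighbor in $A_1$. The sets with $S\cap W_2=\{w\}$ contribute $-\lam^2+\lam^2|A_1|=-\lam^2\one_{A_1=\emptyset}$.
\end{enumerate}
In the two orderings with a given $u_1$, the term (1) occurs twice, while the term (3) occurs at most once for each of the two vertices of $W_1$. So these terms have nonnegative total. The terms (2), summed over all six orderings, give $\lam^3g$.
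\end{proof}

By~\eqref{eq:p10} and the third identity of Lemma~\ref{lem:rev},
\[ \delta_{00}+\delta_{10}+\delta_{20}=\lam^2p_{00*}-\lam p_{10*}+p_{20*}=\tfrac12\lam y. \]
Also $y\ge p_{111}$ and $\delta_{20}\ge\lam^2x_0-\lam x_1$, directly from the definitions. Lemma~\ref{lem:lower} and~\eqref{eq:solve} now give
\[ (1+3\lam)y\ge\lam^2p_{100}+6\delta_{20}\ge2\lam(x_0+x_1)+6\lam^2x_0-6\lam x_1, \]
that is,
\begin{equation}\label{eq:y}
y\ge2\lam x_0-\frac{4\lam}{1+3\lam}\,x_1.
\end{equation}

Now let $\lam\le1$. Then $y\ge2\lam x_0-x_1$, so
\[ E\ge(6\lam^2-2)x_0+(2+3\lam)x_1+(4+6\lam)x_2. \]
Compare these coefficients with those of $D$. We have $r_0=(6\lam^2-2)/b_0\le2/7$, because $2b_0-7(6\lam^2-2)=4(1-\lam)(5+9\lam)\ge0$. On the other hand,
\[ \frac{2+3\lam}{6+10\lam}>\frac3{10}>\frac27\qquad\text{and}\qquad\frac{4+6\lam}{3+2\lam}>1. \]
Hence $\rho(G)\ge r_0$, and equality requires $x_1=x_2=0$.

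In $P_{5,2}$, deleting $N[v]$ leaves a hexagon whose antipodal pairs are $W_1,W_2,W_3$. Each of these pairs is a maximal independent set of the hexagon, so $x_1=x_2=0$. The hexagon has two independent triples, both of type $(1,1,1)$, so $y=2\lam x_0$. Thus $\rho(P_{5,2})=r_0$, and Lemma~\ref{lem:rho} yields $\alpha_G(\lam)\ge\alpha_{P_{5,2}}(\lam)$.

Unions of copies of $P_{5,2}$ attain the bound. Conversely, if $G$ attains it, then $p_{2+*}=x_1+x_2=0$. So for every $v$, every ordering and every $w\in W_2$, the set $W_1\cup\{w\}$ is not independent. This means that $w\notin W_1$ and that $w$ has a neighbor in $W_1$. By symmetry the three pairs are disjoint, and each vertex of $W$ has a neighbor in each of the other two pairs. As $G$ is cubic and triangle-free, $W$ induces a hexagon with antipodal pairs $W_1,W_2,W_3$. The component of $v$ is therefore $P_{5,2}$. \qed

\section{Extensions}\label{sec:ext}

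Inequality~\eqref{eq:y} holds for every $\lam>0$, and using it in full extends Theorem~\ref{thm:P} a little beyond $\lam=1$. The ratio of the coefficients of $x_1$ in the lower bound for $E$ and in $D$ becomes
\[ \frac{2+12\lam+6\lam^2}{(1+3\lam)(6+10\lam)}. \]
For $0<\lam\le1.04$ this exceeds $0.31$, while $r_0<0.31$. These are the quadratic inequalities $3.3\lam^2<3.32\lam+0.14$ and $5.07\lam^2<2.48\lam+2.93$, which by convexity need only be checked at $0$ and $1.04$. The rest of the proof is unchanged.

The theorem cannot extend much further. Cambie and Jooken~\cite{CJ} found that the occupancy fraction of the dodecahedron drops below that of the Petersen graph at $\lam\approx1.21338$. We do not know whether the Petersen graph remains the minimizer up to that point.

\end{document}
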